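\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\large {\bf Local finite basis problem for identities with involution\\ in arbitrary characteristic.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}
\maketitle

\begin{abstract}
We study identities with involution over an infinite field of any characteristic, two included. We prove that every system of such identities in a bounded number of variables follows from a finite subsystem, and that finitely generated relatively free algebras with involution have rational Hilbert series. More generally, let a finite group act on PI-algebras by automorphisms and anti-automorphisms. Each of the two properties holds if and only if the characteristic does not divide the order of the subgroup acting by automorphisms. Thus Belov's solution of the local Specht problem extends to algebras with one involution, but fails for algebras with two involutions in every positive characteristic.
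\end{abstract}

\section*{Introduction}

Specht \cite{Specht} asked whether every system of polynomial identities of associative algebras follows from a finite subsystem. In characteristic zero the answer is positive by Kemer's theorem \cite{Kem}. Sviridova \cite{Svi} proved the same for identities with involution, and Aljadeff, Giambruno and Karasik \cite{AGK} obtained this result by means of superinvolutions. There are similar theorems in characteristic zero for gradings by finite groups \cite{AB} and for actions of semisimple Hopf algebras \cite{Kar}.

In positive characteristic the answer is negative \cite{Bel99}, \cite{Gri}, \cite{Shch1}. The counterexamples carry over to identities with involution, by passing from $A$ to $A\times A^{op}$ with the exchange involution. They use an unbounded number of variables. What remains is the {\it local Specht problem}, in which the number of variables is bounded. For ordinary identities Belov solved it positively, over any commutative Noetherian ring \cite{Bel10}, \cite{BRV}. He also proved that finitely generated relatively free algebras have rational Hilbert series \cite{Bel97}.

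It is natural to ask which additional operations these theorems allow. The appendix of \cite{BRV2} outlines a modification of Belov's method for algebras with involution, starting from the standard involutions of matrix algebras in characteristic different from two. It also suggests that the method applies to other classes of algebras. The difficult situation is the modular one, where the characteristic divides the order of the operation. Then there is no averaging, and no decomposition into symmetric and skew-symmetric parts.

We answer the question for all finite groups of automorphisms and anti-automorphisms over an infinite field $F$. Let $G$ be such a group, and let $G_0$ be the subgroup acting by automorphisms. The main result (Theorem \ref{main}) is that the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The characteristic of $F$ does not divide $|G_0|$.
\item[(b)] In any fixed finite number of variables, the ideals of $G$-identities of PI-algebras satisfy the ascending chain condition.
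\item[(c)] Every finitely generated relatively free $G$-algebra which is a PI-algebra has a rational Hilbert series.
\end{enumerate}
The condition involves $|G_0|$ and not $|G|$. For one involution $G_0$ is trivial, so the local Specht problem has a positive solution in every characteristic (Theorem \ref{inv}). For an automorphism of order two in characteristic two, it has a negative solution already in one variable.

The finite basis statement for one involution in characteristic different from two should be credited to \cite{Svi}, \cite{AGK}, \cite{BRV2}, and the case of automorphisms in characteristic zero to \cite{Kar}. To our knowledge the criterion, the counterexample, and the proof for an involution in characteristic two are new. We do not treat finite base fields, and we do not prove a representability theorem. Both questions are stated at the end of the paper.

The proof does not rely on the theorems of Kemer or Belov. It uses no classification of simple algebras with involution. We embed the relevant sections of the free algebra into generic block triangular matrices by Lewin's theorem \cite{Lew}. We then show that substitutions force every ideal of identities to be a module over a large commutative ring. Two earlier ideas enter here. One is the absorption of traces by alternating polynomials, due to Razmyslov and central to the work of Kemer and Belov. The other is to produce symmetric functions by substitutions, as in Krasilnikov's work on triangular matrices (see \cite{Dren}). To handle blocks of different sizes, we use the scalars already obtained for the larger blocks as coefficients in the substitutions for the smaller ones. Anti-automorphisms cause no loss in characteristic two because the sum of $a(a-b)^{2c-1}$ and its image under $a\leftrightarrow b$ equals $(a-b)^{2c}$.

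Section 1 contains the definitions. Section 2 describes the generic matrices. The commutative ring is constructed in Section 3, and the positive results are proved in Section 4. The counterexample is in Section 5. It is related to Shchigolev's example of an infinitely generated T-space \cite{Shch2}.

\section{Identities with automorphisms and anti-automorphisms.}

Throughout the paper $F$ is an infinite field of characteristic $p\ge 0$, $G$ is a finite group, and $G_0$ is a subgroup of index at most two. A {\it $G$-algebra} is an associative $F$-algebra with a linear action of $G$, in which the elements of $G_0$ act by automorphisms and the other elements by anti-automorphisms. Algebras with involution correspond to $|G|=2$, $G_0=1$.

Let $V$ be a finite dimensional $FG$-module. Denote by $\FF$ its tensor algebra, and by $\FF^+$ the ideal of elements without constant term. Both are $G$-algebras. An element $f\in\FF^+$ is a {\it $G$-identity} of a $G$-algebra $A$ if it vanishes under the homomorphisms extending all equivariant linear maps $V\to A$. If $V$ is free of rank $d$, these are the usual $G$-identities in $d$ variables. Allowing other modules costs nothing. For an involution in characteristic two it permits variables that range over the symmetric elements.

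For an equivariant linear map $w:V\to\FF^+$ let $\varphi_w$ be the endomorphism of $\FF$ given by $v\mapsto v+w(v)$. It commutes with $G$. We call these endomorphisms {\it substitutions}, and call a subspace {\it stable} if all substitutions preserve it. A {\it $G$T-ideal} is a stable $G$-invariant ideal contained in $\FF^+$. The $G$-identities of any $G$-algebra form a $G$T-ideal. For one involution we speak of $*$T-ideals. The auxiliary stable ideals below need not be $G$-invariant.

Since $F$ is infinite, a vector-valued polynomial whose values lie in a subspace has its coefficients in that subspace. We use this without further comment. In particular, write
\[
\varphi_{\lambda w}=\sum_{k\ge0}\lambda^kD_k,\qquad D_0=1,\quad \lambda\in F .
\]
A subspace is stable if and only if it is invariant under the operators $D_k$ for all $w$. Taking $w(v)=v$, we see that stable subspaces are graded by degree.

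\begin{definition}
Let $J\subseteq I$ be stable ideals of $\FF$. The section $I/J$ is tame if the stable ideals $K$ with $J\subseteq K\subseteq I$ satisfy the ascending chain condition, and every $K/J$ has a rational Hilbert series.
\end{definition}

\begin{lemma}\label{tame}
Let $J\subseteq K\subseteq I$ be stable ideals. Then $I/J$ is tame if and only if $I/K$ and $K/J$ are tame. If $I/J_1$ and $I/J_2$ are tame, then so is $I/(J_1\cap J_2)$.
\end{lemma}
\noindent {\bf Proof.}
A chain stabilizes if its sums with $K$ and its intersections with $K$ both stabilize. The Hilbert series of $K'/J$ is the sum of those of $(K'+K)/K$ and $(K'\cap K)/J$. This gives the first statement. The second follows from it and from the isomorphism $J_1/(J_1\cap J_2)\cong (J_1+J_2)/J_2$.
\hfill $\Box$

\medskip
If $\dim V\le1$, all sections are obviously tame. In Sections 2 and 3 we assume $\dim V\ge2$.

\section{Generic block triangular matrices.}

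Let $\Pi_n$ be the ring of polynomial functions on $\mathrm{Hom}_F(V,M_n(F))$. Let $\gamma_n:\FF\to M_n(\Pi_n)$ be the generic representation, and let $\MM_n$ be its kernel. We use the following classical results, which hold in every characteristic.

\begin{enumerate}
\item[(F1)] (Kaplansky; Razmyslov, Kemer, Braun \cite{Braun}.) The primitive quotients of a finitely generated PI-algebra are central simple algebras of bounded degree, and its Jacobson radical is nilpotent. Hence, if $\FF/I$ is a PI-algebra and these degrees are at most $n$, then $I$ contains a power of $\MM_n$.
\item[(F2)] (\cite{Lew}, \cite[Theorem 1.9.1]{GZ}.) The elements of $\FF$ vanishing in all representations by block upper triangular matrices with diagonal blocks of sizes $n_0,\dots,n_s$ form the ideal $\MM_{n_0}\cdots\MM_{n_s}$.
\item[(F3)] (Razmyslov; see \cite{Row}.) There is a multilinear polynomial $c_n$, alternating in its first $n^2$ arguments, whose values on $n\times n$ matrices are scalar and not all zero. We take $c_1(y)=y$.
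\item[(F4)] (Shirshov; see \cite{Row}.) A finitely generated PI-algebra is spanned by products of a bounded number of powers of elements of a fixed finite set.
\item[(F5)] (Artin, Procesi; see \cite{Row}.) If an algebra satisfies the identities of $n\times n$ matrices and some value of $c_n$ in it is invertible, then it is an Azumaya algebra of degree $n$ over its center.
\end{enumerate}

A substitution $\varphi$ acts on $\Pi_n$ by the ring endomorphism taking the entries of $\gamma_n(v)$ to those of $\gamma_n(\varphi v)$. An element $g\in G$ takes the entries of $\gamma_n(v)$ to those of $\gamma_n(gv)$ if $g\in G_0$, and to those of its transpose otherwise. The same formulas then hold with any $f\in\FF$ in place of $v$. The two actions commute, and $\MM_n$ is a $G$T-ideal.

Let $T_n'\subseteq\Pi_n$ be the algebra generated by the coefficients of the characteristic polynomials of the left multiplications by $\gamma_n(f)$, $f\in\FF$, on $M_n(\Pi_n)$. Let $T_n$ be its integral closure in $\Pi_n$, and put
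\[
S_n=(T_n')^G,\qquad R_n=T_n\,\gamma_n(\FF).
\]
The algebras $S_n\subseteq T_n'\subseteq T_n$ are stable and $G$-invariant. Since $G$ is finite, $T_n$ is integral over $S_n$.

\begin{lemma}\label{trace}
The algebra $T_n$ is finitely generated. The algebra $R_n$ is a finite $T_n$-module with center $T_n$.
\end{lemma}
\noindent {\bf Proof.}
By (F4) and the Cayley--Hamilton theorem, $T''\gamma_n(\FF)$ is a finite $T''$-module for some finitely generated subalgebra $T''\subseteq T'_n$. So the eigenvalues of all $\gamma_n(f)$ are integral over $T''$, and $T_n$ is the integral closure of $T''$ in $\Pi_n$. By Noether's finiteness theorem $T_n$ is a finite $T''$-module. A central element of $R_n$ commutes with two generic matrices, so it is scalar. It is integral over $T_n$, and therefore lies in $T_n$.
\hfill $\Box$

\medskip
Fix positive integers $n_0,\dots,n_s$. Put $P=\MM_{n_0}\cdots\MM_{n_s}$. Let $P_i$ be the same product with the factor of index $i$ omitted, and let
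\[
Q=P_0\cap\dots\cap P_s\supseteq P .
\]
For $s=0$ this means $Q=\FF$. Consider the domains
\[
O=T_{n_0}\otimes\dots\otimes T_{n_s}\ \subseteq\ \Pi=\Pi_{n_0}\otimes\dots\otimes\Pi_{n_s}.
\]
Let $\chi_i:\Pi_{n_i}\to\Pi$ be the inclusion of the $i$-th factor, and put $\rho_i=\chi_i\gamma_{n_i}$. For $1\le i\le s$ let $\eta_i$ be the generic linear map from $V$ to the $n_{i-1}\times n_i$ matrices. Write $\Pi[\eta]$ for the polynomial ring in the new entries.

Define a representation $\pi$ of $\FF$ by block upper triangular matrices over $\Pi[\eta]$. The matrix $\pi(v)$ has $\rho_i(v)$ in position $(i,i)$, has $\eta_i(v)$ in position $(i-1,i)$, and has zero blocks elsewhere. For $i\le j$ let $\mathcal M_{ij}$ be the $O$-span of the products
\[
\rho_i(u_i)\,\eta_{i+1}(v_{i+1})\,\rho_{i+1}(u_{i+1})\cdots\eta_j(v_j)\,\rho_j(u_j),\qquad u_k\in\FF,\quad v_k\in V .
\]
The algebra $\mathcal A=\bigoplus_{i\le j}\mathcal M_{ij}$ contains $\pi(\FF)$. By Lemma \ref{trace} it is a finite module over the Noetherian ring $O$. Put $\mathcal M=\mathcal M_{0s}$, and denote by $\partial f\in\mathcal M$ the {\it corner} of $\pi(f)$, that is, its block in position $(0,s)$.

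We extend a substitution $\varphi$ from $\Pi$ to $\Pi[\eta]$ by sending $\eta_i(v)$ to the $(i-1,i)$ block of $\pi(\varphi v)$. It acts on matrices entrywise.

\begin{lemma}\label{corner}
{\rm (1)} The map $\partial:Q\to\mathcal M$ has kernel $P$ and commutes with substitutions. Also $\partial(ufu')=\rho_0(u)\,\partial f\,\rho_s(u')$ for $f\in Q$ and $u,u'\in\FF$.

{\rm (2)} Let $\sigma:\FF\to\mathcal A$ be a homomorphism. Suppose that $\sigma(v)$ has diagonal blocks $\rho_i(v)$ and superdiagonal blocks
\begin{equation}\label{gauge}
a_i\eta_i(v)+\rho_{i-1}(v)\theta_i-\theta_i\rho_i(v),
\end{equation}
where $a_i\in O$ and $\theta_i\in\mathcal M_{i-1,i}$ do not depend on $v\in V$. Then for $f\in Q$ the corner of $\sigma(f)$ is $a_1\cdots a_s\,\partial f$.
\end{lemma}
\noindent {\bf Proof.}
Let $\sigma$ be any representation by block triangular matrices of the given shape over a commutative algebra, and let $f\in Q$. The $(i,j)$ block of $\sigma(f)$ is a sum of terms indexed by the paths $i=i_0<\dots<i_k=j$. The term of one path is obtained by setting to zero all off-diagonal blocks of the matrices $\sigma(v)$ which are not on this path. If the path misses an index $l$, its term vanishes by (F2), because $f\in P_l$. Only the path $0<1<\dots<s$ remains. Thus $\sigma(f)$ is zero outside the corner. Its corner is the specialization of $\partial f$ at the diagonal and superdiagonal blocks of the matrices $\sigma(v)$.

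Together with (F2) this proves (1). For the statement on substitutions take $\sigma=\pi\varphi$. In (2), conjugation by a block unitriangular matrix removes the terms with $\theta_i$, and it does not change $\sigma(f)$. It remains to note that $\partial f$ is linear in each $\eta_i$.
\hfill $\Box$

\medskip
Put $\mathcal N=O\,\partial(Q)$. This is a finite $O$-module. It is stable, and it is an $\FF$-bimodule through $\rho_0$ and $\rho_s$. We call a stable $O$-submodule {\it admissible} if it is also a sub-bimodule. Substitutions act on the quotient of $\mathcal N$ by an admissible submodule, and we use the same terms for this quotient.

\begin{lemma}\label{transp}
Let $U,U'$ be stable subspaces of $O$, or of a quotient of $\mathcal N$ by an admissible submodule. Then the subspace $\{b\in O\mid bU\subseteq U'\}$ is stable.
\end{lemma}
\noindent {\bf Proof.}
Substitutions are multiplicative, so
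\begin{equation}\label{leib}
D_k(bu)=\sum_{i=0}^kD_i(b)\,D_{k-i}(u).
\end{equation}
If $bU\subseteq U'$, induction on $k$ gives $D_k(b)U\subseteq U'$.
\hfill $\Box$

\section{Multipliers.}

In this section $p$ does not divide $|G_0|$. We fix an admissible submodule $\mathcal N'\subset\mathcal N$, the quotient $N=\mathcal N/\mathcal N'$, and a prime ideal $\pp$ of $O$. We assume the following.
\begin{enumerate}
\item[(H1)] $N$ embeds in its localization $N_\pp$, and a power of $\pp$ annihilates $N$.
\item[(H2)] For every $i$ some value of $c_{n_i}$ on $\rho_i(\FF)$ does not belong to $\pp$.
\end{enumerate}
By (H1) and the Artin--Rees lemma there is $c\ge1$ such that
\begin{equation}\label{AR}
\mathcal N\cap\pp^c\mathcal M_\pp\subseteq\mathcal N'.
\end{equation}
The sign $\equiv$ will mean equality in $\mathcal A_\pp/\pp^c\mathcal A_\pp$. Let $L$ be the residue field of $O_\pp$. By (H2), (F5) and Lemma \ref{trace}, the algebra $A_i=L\otimes_O\mathcal M_{ii}=L\otimes_{T_{n_i}}R_{n_i}$ is central simple of degree $n_i$ over $L$.

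\begin{definition}
An element $b\in O$ is a multiplier if $b\,\partial(I)\subseteq\partial(I)+\mathcal N'$ for every stable ideal $I\subseteq Q$. The algebra of all multipliers is denoted by $B$.
\end{definition}

The algebra $B$ is stable by Lemma \ref{transp}, and it contains $\pp^c$ by (\ref{AR}). Our aim is to show that it is large. Put $\FF_B=B\otimes_F\FF$, with $G$ acting on the second factor only. Extend $\pi$ and the $\rho_i$ to $\FF_B$ by $B$-linearity.

We call $e\in\FF_B$ a {\it scalar element with values} $e_0,\dots,e_s\in O$ if $\rho_i(ge)\equiv e_i\cdot1$ for all $i$ and all $g\in G$. The scalar elements form a $G$-invariant subalgebra with unit.

\begin{lemma}\label{mult}
Let $e$ and $z$ be scalar elements, and let $\lambda\in F$. Then
\[
e_0\in B,\qquad \prod_{i=1}^s\Bigl(1+\lambda\,(e_{i-1}-e_i)^{2c}z_{i-1}z_i\Bigr)\in B .
\]
\end{lemma}
\noindent {\bf Proof.}
Take a stable ideal $I\subseteq Q$ and $f\in I$. For every $f'\in B\otimes I$ the corner of $\pi(f')$ lies in $\partial(I)+\mathcal N'$. If this corner is congruent to $b\,\partial f$, then $b\,\partial f\in\partial(I)+\mathcal N'$ by (\ref{AR}). Taking $f'=ef$, we obtain $e_0\in B$.

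Next let $w:V\to B\otimes\FF^+$ be an equivariant linear map. We claim that the element $f'$, obtained from $f$ by replacing each $v$ with $v+\lambda w(v)$, lies in $B\otimes I$. Write $w=\sum b_jw_j$ with linearly independent $b_j\in B$. The maps $w_j:V\to\FF^+$ are then equivariant. The polynomial $\varphi_{\sum\lambda_jw_j}(f)$ in the $\lambda_j$ has its coefficients in $I$. Putting $\lambda_j=\lambda b_j$ proves the claim.

We apply it to $w=|G_0|^{-1}\sum_{g\in G}g\,w'g^{-1}$, where
\[
w'(v)=\begin{cases} z\cdot(\ad e)^{2c}(v)\cdot z& \text{if } G=G_0,\\
 ze\cdot(\ad e)^{2c-1}(v)\cdot z&\text{if } G\ne G_0,\end{cases}
\]
and $(\ad e)(v)=ev-ve$. Modulo $\pp^c$, the matrix $\pi([ge,v])$ has zero diagonal. Its superdiagonal has the form (\ref{gauge}) with $a_i=e_{i-1}-e_i$. When a matrix with zero diagonal is multiplied by the image of a scalar element $y$, its $i$-th superdiagonal block is multiplied by $y_{i-1}$ if $y$ is on the left, and by $y_i$ if $y$ is on the right. So every summand $\pi(gw'g^{-1}(v))$ has, modulo $\pp^c$, zero diagonal and a superdiagonal of the form (\ref{gauge}).

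If $G=G_0$, each summand has the coefficient $(e_{i-1}-e_i)^{2c}z_{i-1}z_i$ at $\eta_i(v)$. Let $G\ne G_0$. For $g\in G_0$ the coefficient is $e_{i-1}(e_{i-1}-e_i)^{2c-1}z_{i-1}z_i$. For $g\notin G_0$ we have
\[
gw'g^{-1}(v)=-(gz)\cdot(\ad ge)^{2c-1}(v)\cdot(ge)(gz),
\]
and the coefficient is $-e_i(e_{i-1}-e_i)^{2c-1}z_{i-1}z_i$. In both cases the coefficient for $\pi(w(v))$ is $(e_{i-1}-e_i)^{2c}z_{i-1}z_i$. By Lemma \ref{corner}(2), the corner of $\pi(f')$ is congruent to $\partial f$ multiplied by the product in the statement.
\hfill $\Box$

\medskip
Let $K\subseteq L$ be the field of fractions of the image of $B$. The next lemma constructs scalar elements for the blocks of size $m$ from multipliers for the larger blocks.

\begin{lemma}\label{scal}
Let $m$ be one of the numbers $n_i$. Suppose that the image of $\chi_j(T_{n_j})$ in $L$ is algebraic over $K$ whenever $n_j>m$. Then there are elements $\nu_i\in O\setminus\pp$, indexed by the $i$ with $n_i=m$, with the following property. For every $t\in S_m$ there is a scalar element $e(t)$ with values $\nu_i\chi_i(t)$ for $n_i=m$, and $0$ for $n_i\ne m$.
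\end{lemma}
\noindent {\bf Proof.}
Let $\bar\rho_i:\FF_B\to A_i$ be induced by $\rho_i$. Its image spans $A_i$ over $L$, so its kernel $\mathfrak k_i$ is a prime ideal. Put
\[
\mathfrak h=\bigcap_{n_j>m}\ \bigcap_{g\in G}g\mathfrak k_j ,
\]
with $\mathfrak h=\FF_B$ if there are no larger blocks.

Let $n_i=m$. We show that $\mathfrak h\not\subseteq\mathfrak k_i$. Otherwise $g\mathfrak k_j\subseteq\mathfrak k_i$ for some $g$ and some $j$ with $n_j>m$. This gives a surjective homomorphism or anti-homomorphism $K\bar\rho_j(\FF)\to K\bar\rho_i(\FF)$. The first algebra is prime. It is finite dimensional over $K$ by the hypothesis and Lemma \ref{trace}. Hence it is simple, and the map is bijective. This is impossible, because the standard identity of degree $2m$ holds in $A_i$ and $A_i^{op}$ but not in $A_j$. Since $A_i$ is simple, it follows that $\bar\rho_i(\mathfrak h^c)$ spans $A_i$ over $L$.

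Let $Z$ be the $F$-span of the elements $c_m(u_1,u_2,\dots)$ with $u_1\in\mathfrak h^c$ and the other arguments in $\FF_B$. Extend $\gamma_m$ to a map $\FF_B\to B\otimes R_m$, and $\chi_i$ to a map $B\otimes T_m\to O$. For $z\in Z$ we have $\gamma_m(z)\in B\otimes T_m$ by (F3). Moreover, for $g\in G$:
\begin{itemize}
\item if $n_i<m$, then $\rho_i(gz)=0$, since $c_m$ alternates in $m^2$ arguments;
\item if $n_i>m$, then $\rho_i(gz)\equiv0$, since $gz\in\mathfrak h^c$;
\item if $n_i=m$, then $\rho_i(gz)$ is the scalar $\chi_i(g\gamma_m(z))$.
\end{itemize}
In the last case the linear map $z\mapsto\bar\rho_i(gz)$ is non-zero on $Z$, because $c_m$ is not an identity of $A_i$ or of $A_i^{op}$. As $F$ is infinite, we can choose one $z\in Z$ on which none of these finitely many maps vanishes. Put $\nu=\prod_{g\in G}g\gamma_m(z)$ and $\nu_i=\chi_i(\nu)\notin\pp$.

Take $a\in\FF$, and replace every alternating argument $u$ of $c_m$ with $(1+\lambda a)u$. The result stays in $Z$. Its image under $\gamma_m$ is multiplied by the determinant of the left multiplication by $1+\lambda\gamma_m(a)$. Therefore $\gamma_m(Z)$ is a $T'_m$-module. Given $t\in S_m$, choose $z'\in Z$ with $\gamma_m(z')=t\gamma_m(z)$, and put $e(t)=z'\prod_{g\ne1}gz$, with the factors in any order. Then $\gamma_m(e(t))=t\nu$ is $G$-invariant, and $e(t)$ has the required values.
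\hfill $\Box$

\begin{lemma}\label{cond}
There are a finitely generated stable algebra $C$ with $B\subseteq C\subseteq O$ and a stable ideal $\mathfrak c$ of $C$ such that $O$ is a finite $C$-module, $\mathfrak c\subseteq B$, and $\mathfrak c\not\subseteq\pp$.
\end{lemma}
\noindent {\bf Proof.}
For every index $j$ we construct a stable subalgebra $B_j\subseteq O$ with unit and an element $b_j\in O\setminus\pp$ such that
\begin{equation}\label{goal}
b_jB_j\subseteq B,\qquad \chi_j(T_{n_j})\ \text{ is integral over }\ BB_j .
\end{equation}
Note that (\ref{goal}) makes the image of $\chi_j(T_{n_j})$ in $L$ algebraic over $K$. We use descending induction on $m=n_j$, so Lemma \ref{scal} is available for $m$.

Let $i$ be the least index such that $n_i=m$ and $\chi_i(t)-\chi_j(t)\in\pp$ for all $t\in S_m$. We claim that there are $b_j\notin\pp$ and a list $E$ of indices of blocks of size $m$, containing $i$ and possibly with repetitions, such that
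\begin{equation}\label{norm}
b_j\prod_{l\in E}\chi_l(t)\in B\qquad\text{for all } t\in S_m .
\end{equation}
If $i=0$, then $\nu_0\chi_0(t)\in B$ by Lemma \ref{mult}, and we take $E=(0)$.

Let $i>0$. Then some $e=e(t)$ satisfies $e_{i-1}-e_i\notin\pp$. If $n_{i-1}\ne m$, take $t=1$. If $n_{i-1}=m$ and there were no such $t$, we would get first $\nu_{i-1}-\nu_i\in\pp$, and then $\chi_{i-1}(t)-\chi_i(t)\in\pp$ for all $t$. This contradicts the choice of $i$.

Fix this $e$, and put $\Sigma=\{l\mid e_{l-1}-e_l\notin\pp\}$, so that $i\in\Sigma$. In Lemma \ref{mult} the factors with $l\notin\Sigma$ lie in $1+\pp^c$. They may be dropped, since $\pp^c$ is an ideal of $O$ contained in $B$. The coefficient of $\lambda^{|\Sigma|}$ then gives
\[
\prod_{l\in\Sigma}(e_{l-1}-e_l)^{2c}\cdot\prod_{l\in\Sigma}z_{l-1}z_l\in B
\]
for every scalar element $z$. Put $z=\mu+e(t)$ with $\mu\in F$. Write down the indices $l-1$ and $l$ for all $l\in\Sigma$, and let $E$ be the sublist of those with block size $m$. The coefficient of $\mu^{2|\Sigma|-|E|}$ gives (\ref{norm}), with
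\[
b_j=\prod_{l\in\Sigma}(e_{l-1}-e_l)^{2c}\prod_{l\in E}\nu_l .
\]

Let $B_j$ be the span of the products $\prod_{l\in E}\chi_l(t)$, $t\in S_m$. It is a stable subalgebra, and $b_jB_j\subseteq B$. The monic polynomial $\prod_{l\in E}(\mu-\chi_l(t))$ in $\mu$ takes its values in $B_j$, so $\chi_i(t)$ is integral over $B_j$. Also $(\chi_j(t)-\chi_i(t))^c\in B$. Since $T_m$ is integral over $S_m$, this proves (\ref{goal}).

Now put $C=BB_0\cdots B_s$ and $\mathfrak c=\{b\in O\mid bC\subseteq B\}$. The finitely generated algebra $O$ is integral over $C$, hence a finite $C$-module. By the Artin--Tate lemma $C$ is finitely generated. The ideal $\mathfrak c$ is stable by Lemma \ref{transp}, and it contains $b_0\cdots b_s\notin\pp$.
\hfill $\Box$

\section{Local Specht problem.}

\begin{theorem}\label{pos}
Suppose that $p$ does not divide $|G_0|$. Let $I$ be a stable ideal such that $\FF/I$ is a PI-algebra. Then the stable ideals containing $I$ satisfy the ascending chain condition, and $\FF/I$ has a rational Hilbert series.
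\end{theorem}
\noindent {\bf Proof.}
We may assume $\dim V\ge2$. By (F1) it is enough to prove that $\FF/P$ is tame for every product $P=\MM_{n_0}\cdots\MM_{n_s}$. Compare two sequences of sizes by the multiplicities of their entries, starting from the largest size. This order is well founded. A sequence decreases when an entry is deleted, or replaced with any number of smaller entries. We use induction in this order.

The sections $\FF/P_i$ are tame by induction, so $\FF/Q$ is tame by Lemma \ref{tame}. Suppose that $Q/P$ is not tame. By Lemma \ref{corner}(1) and the Noetherian property of $\mathcal N$, there is an admissible submodule $\mathcal N'$, maximal among those for which $Q/(Q\cap\partial^{-1}\mathcal N')$ is not tame. Put $N=\mathcal N/\mathcal N'\ne0$. For an admissible $N_1\subseteq N$ denote by $Q(N_1)$ its preimage in $Q$. Thus $Q/Q(N_1)$ is tame whenever $N_1\ne0$, and $Q/Q(0)$ is not tame. Let $\pp$ be a minimal prime in the support of $N$.

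We first check (H1). Let $N_1$ be the kernel of $N\to N_\pp$. If $bu=0$, then $b^{k+1}D_k(u)=0$ by (\ref{leib}) and induction. So $N_1$ is admissible. Its annihilator $\mathfrak a$ is stable by Lemma \ref{transp}, and $\mathfrak a\not\subseteq\pp$. Hence $N_2=\mathfrak a^lN$ is admissible and non-zero. For large $l$ the Artin--Rees lemma gives $N_1\cap N_2=0$. If $N_1\ne0$, then $Q/Q(0)$ is tame by Lemma \ref{tame}, a contradiction. So $N$ embeds in $N_\pp$, which has finite length over $O_\pp$. This proves (H1).

Next we check (H2). Suppose that $\pp$ contains the ideal $\mathfrak d$ generated by the values of $c_{n_i}$ on $\rho_i(\FF)$. Then $n_i\ge2$. By (H1) and the Artin--Rees lemma, $\mathcal N\cap\mathfrak d^l\mathcal M\subseteq\mathcal N'$ for some $l$. By (F1), a power of $\MM_{n_i-1}$ lies in the ideal of $\FF$ generated by $\MM_{n_i}$ and the values of $c_{n_i}$. So $\rho_i(\MM_{n_i-1}^r)\subseteq\mathfrak d^l\mathcal M_{ii}$ for some $r$.

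Let $P'$ be obtained from $P$ by replacing the factor of index $i$ with $\MM_{n_i-1}^r$. It is spanned by products $f_0\cdots f_s$, where $f_k$ lies in the factor of index $k$. The corner of $\pi(f_0\cdots f_s)$ is a sum of products of blocks
\[
\pi(f_0)_{j_0j_1}\cdots\pi(f_s)_{j_sj_{s+1}},\qquad 0=j_0\le\dots\le j_{s+1}=s .
\]
For the least $k$ with $j_{k+1}\le k$ we have $j_k=j_{k+1}=k$. The corresponding block $\rho_k(f_k)$ is zero if $k\ne i$, and lies in $\mathfrak d^l\mathcal M_{ii}$ if $k=i$. Hence $\partial(P')\subseteq\mathfrak d^l\mathcal M$, and $Q\cap P'\subseteq Q(0)$. The section $Q/(Q\cap P')\cong(Q+P')/P'$ is tame by the induction hypothesis. Then $Q/Q(0)$ is tame, a contradiction. This proves (H2).

We can now take $C$ and $\mathfrak c$ from Lemma \ref{cond}. Let $Q(0)\subseteq J_1\subseteq J_2\subseteq\cdots$ be stable ideals contained in $Q$, and let $J$ be their union. Bars denote images in $N$. Since $N$ is a Noetherian $C$-module, $C\bar J=C\bar J_k$ for some $k$. By the Artin--Rees lemma over $C$, for some $l$ we have
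\begin{equation}\label{final}
C\bar J\cap\mathfrak c^lN\subseteq\mathfrak c\,C\bar J=\mathfrak c\bar J_k\subseteq\bar J_k .
\end{equation}
The last inclusion holds because $\mathfrak c$ consists of multipliers. The submodule $N_3=\mathfrak c^lN$ is admissible, and it is non-zero because $\mathfrak c\not\subseteq\pp$. So the sums of our chain with $Q(N_3)$ stabilize. By (\ref{final}) its intersections with $Q(N_3)$ stabilize too. Hence the chain stabilizes.

Any stable ideal $J$ between $Q(0)$ and $Q$ is the union of a constant chain. For it (\ref{final}) shows that $\bar J\cap N_3=C\bar J\cap N_3$. This is a finite graded $C$-module, so its Hilbert series is rational by the Hilbert--Serre theorem. The series of $\bar J/(\bar J\cap N_3)$ is rational because $Q/Q(N_3)$ is tame. Thus $Q/Q(0)$ is tame, and we have reached a contradiction. Therefore $Q/P$ and $\FF/P$ are tame.
\hfill $\Box$

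\medskip
For one involution no PI hypothesis is needed.

\begin{theorem}\label{inv}
Let $F$ be an infinite field of arbitrary characteristic. Every $*$T-ideal of a free algebra with involution of finite rank is finitely generated as a $*$T-ideal, and the quotient by it has a rational Hilbert series. Every system of identities with involution in a bounded number of variables is equivalent to a finite subsystem. Some of the variables may be required to be symmetric or skew-symmetric.
\end{theorem}
\noindent {\bf Proof.}
Here $|G|=2$ and $G_0=1$. Let $I$ be a $*$T-ideal and $0\ne f\in I$. Embed $V$ in a free $FG$-module $V'$. Every equivariant map $V'\to\FF^+/I$ lifts to $\FF^+$. So $f$ is a non-trivial identity of $\FF^+/I$ in variables $x_i,x_i^*$. By Amitsur's theorem \cite{Am}, valid in every characteristic, an algebra with such an identity is a PI-algebra. Thus Theorem \ref{pos} applies to every non-zero $*$T-ideal. In particular all $*$T-ideals satisfy the ascending chain condition, which gives the finite basis statements.
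\hfill $\Box$

\section{The modular case.}

Suppose now that $p>0$ divides $|G_0|$. Let $V$ be the free $FG$-module on one generator $x$. Put $\theta=\sum_{g\in G_0}g$. For $q$ in the set $\Omega=\{p^2,p^3,\dots\}$ define
\[
f_q(x)=\theta(x)\,x^{q-3}\,\theta(x)^2 .
\]

\begin{theorem}\label{neg}
For no $r\in\Omega$ does $f_r$ belong to the $G$T-ideal generated by $\MM_1^4$ and the polynomials $f_q$ with $q\in\Omega$, $q\ne r$. In other words, the one-variable identities $f_q=0$ are independent modulo the identity $[x_1,x_2][x_3,x_4][x_5,x_6][x_7,x_8]=0$.
\end{theorem}
\noindent {\bf Proof.}
Let $W=FG_0$ be the regular module. Consider the algebra of triangular matrices
\[
A=\bigoplus_{0\le i\le j\le3}\bigl(W^{\otimes(j-i)}\otimes F[y]\bigr)e_{ij},
\]
where entries are multiplied by concatenation of tensors. The group $G_0$ acts diagonally on the tensor powers and trivially on $F[y]$. The augmentation of $W$ induces a $G_0$-invariant homomorphism $\varepsilon$ from $A$ to the triangular $4\times4$ matrices over $F[y]$. For $a\in A$ the matrix $\theta(a)$ has zero diagonal, because $p$ divides $|G_0|$. Its entry in position $(i-1,i)$ is $\varepsilon(a)_{i-1,i}\,\theta$.

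Let $X\in A$ have diagonal $(0,y,y,0)$, the element $1\in W$ in each superdiagonal position, and zeros elsewhere. The module $V$ is free over $FG_0$. Let $\psi:\FF\to A$ be the $G_0$-equivariant homomorphism sending $x$ to $X$, and sending the second free generator, if there is one, to zero.

For $u\in\FF^+$ we have $\varepsilon\psi(u)=h(\varepsilon X)$ for some $h\in F[y]$ with $h(0)=0$. This matrix has diagonal $(0,h,h,0)$. Its superdiagonal consists of the divided differences $h/y$, $h'$, $h/y$. Therefore $f_q(u)$ and the reversed product $\theta(u)^2u^{q-3}\theta(u)$ are both mapped by $\psi$ to
\begin{equation}\label{form}
y^{-2}h^{q-1}h'\;\theta^{\otimes3}e_{03}.
\end{equation}

The element $\theta$ is central in $FG$. So the $G$T-ideal generated by $f_q$ lies in the ideal generated by these two kinds of elements. Multiplication by $\psi(\FF^+)$ on either side annihilates (\ref{form}). Also $\psi(\MM_1^4)=0$, since commutators in $A$ have zero diagonal. As $\psi(f_r)=y^{r-3}\theta^{\otimes3}e_{03}$, it remains to show that $y^{r-1}$ does not occur in $h^{q-1}h'$ for $q\ne r$.

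For $q>r$ this is clear from $h(0)=0$. Let $q<r$, and regard the coefficients of $h$ as indeterminates over $\mathbb Z$. The equality $(h^q)'=qh^{q-1}h'$ shows that the coefficient of $y^{r-1}$ in $h^{q-1}h'$ is $r/q$ times the coefficient of $y^r$ in $h^q$. So it is divisible by $p$.
\hfill $\Box$

\begin{theorem}\label{main}
Let $F$ be an infinite field. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The characteristic of $F$ does not divide $|G_0|$.
\item[{\rm (b)}] In every free $G$-algebra of finite rank, the $G$T-ideals with PI quotient satisfy the ascending chain condition.
\item[{\rm (c)}] All these quotients have rational Hilbert series.
\end{enumerate}
If {\rm (a)} fails, then {\rm (b)} and {\rm (c)} fail already in rank one.
\end{theorem}
\noindent {\bf Proof.}
By Theorem \ref{pos}, (a) implies (b) and (c). Suppose that (a) fails. For $\Delta\subseteq\Omega$ let $I_\Delta$ be the $G$T-ideal generated by $\MM_1^4$ and the $f_q$ with $q\in\Delta$. By Theorem \ref{neg}, a strict inclusion of subsets gives a strict inclusion of ideals. So (b) fails. A countably infinite set has an uncountable chain of subsets. The corresponding ideals are graded and nested, so their quotients have pairwise different Hilbert series. Only countably many power series with integer coefficients are rational. So (c) fails.
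\hfill $\Box$

\medskip
For example, the dihedral group of order $2p$ describes algebras with two involutions whose product has order dividing $p$. In characteristic $p$ such algebras have an infinite independent system of identities in one variable. In characteristic two the same holds for one anti-automorphism of order four.

Our proof uses the infinite field to extract coefficients, and to substitute elements with coefficients in $B$. We expect that neither this restriction nor the absence of a representability theorem reflects a real obstacle.

\begin{conjecture}
Let $\Lambda$ be a commutative Noetherian ring in which $|G_0|$ is invertible. Then the $G$T-ideals of a free $G$-algebra of finite rank over $\Lambda$, whose quotients satisfy an ordinary identity with a leading coefficient $1$, satisfy the ascending chain condition.
\end{conjecture}

\begin{conjecture}
Suppose that the characteristic of $F$ does not divide $|G_0|$. Then every finitely generated $G$-algebra which is a PI-algebra has the same $G$-identities as some $G$-algebra of finite dimension over an extension field of $F$.
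\end{conjecture}

\end{document}
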